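\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The MMS gap for three agents and nine items, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the allocation of nine indivisible goods to three agents with additive valuations. Feige, Sapir and Tauber [WINE, 2021] proved that every agent can be guaranteed a $\frac{39}{40}$ fraction of her maximin share, and that no larger fraction can be guaranteed. Their proof of the guarantee relies on mixed integer programs solved by computer.

We give a simpler, self-contained proof of both statements. Their negative example is verified in one paragraph, by an argument modulo~3. The guarantee is derived by hand from a single cut and choose lemma.
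\end{abstract}

\section{Introduction}

Suppose that indivisible items are to be divided among $n$ agents with nonnegative additive valuations. The \emph{maximin share} (MMS) of an agent is the largest value that she can secure by partitioning the items into $n$ bundles and taking the worst one. Kurokawa, Procaccia and Wang~\cite{KPW18} discovered that with three agents it may be impossible to give everyone her MMS. Feige, Sapir and Tauber~\cite{FST21} showed that the smallest such negative examples have nine items, and that for three agents and nine items the fraction of the MMS that can be guaranteed is exactly $\frac{39}{40}$.

The difficult half of their result is that no instance is worse than their example. It was established by a solver. We present a proof of the whole result that can be checked with pencil and paper.

\subsection{Our results}

We give new proofs of the following two theorems of~\cite{FST21}. In the notation of that paper, together they say that $Gap(n=3,\,m=9)=\frac{1}{40}$.

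\begin{theorem}\label{thm:example}
Some instance with three agents and nine items has no allocation in which every agent gets more than a $\frac{39}{40}$ fraction of her MMS.
\end{theorem}

We use the instance of~\cite{FST21}. The original verification distinguishes cases according to the sizes of the bundles, and solves subset sum problems in each case. We observe that every bundle must contain one large and one medium item, after which residues modulo~3 finish the proof with no case distinction.

\begin{theorem}\label{thm:tight}
With three agents and nine items, it is always possible to give each agent at least a $\frac{39}{40}$ fraction of her MMS.
\end{theorem}

Most of the simplification is here. The proof in~\cite{FST21} uses a sequence of nine propositions and corollaries to show that a negative example has one of two structures. For each structure it derives a linear program with 60 constraints, extends it to a mixed integer program, and runs a solver. The program described in that paper branches over seven pairs of items and forty allocations.

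Our proof rests on Lemma~\ref{lem:split}. If all shares are scaled to~40, the lemma says that in a counterexample many bundles cannot have a value between~39 and~42. This yields the two structures in a few lines. It also refutes them, in four cases altogether, using only sums of explicit linear inequalities.

\subsection{Related work}

The MMS is due to Budish~\cite{Budish11}. For three agents and any number of items, guarantees of $\frac78$, $\frac89$ and $\frac{11}{12}$ were proved in~\cite{AMNS17}, \cite{GM19} and~\cite{FN22}, respectively, the last with computer assistance. Ezra and Garbuz~\cite{EG26} recently gave an instance with four agents and eleven items in which the best fraction is at most $\frac{20}{21}$, verified by exhaustive search. We know of no earlier proof of Theorem~\ref{thm:tight} that avoids a computer. The results of~\cite{FST21} on other numbers of agents and on chores are not treated here.

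Several of our ingredients are borrowed. Giving one agent a bundle that the others dislike, and letting those two divide the rest, is the approach of~\cite{AMNS17}, also followed in~\cite{GM19,FST21,FN22}. From~\cite{FST21} we take the instance of Section~\ref{sec:example} and the idea of bounding all three valuations by their itemwise maximum. (Modular arithmetic also appears there, in a different construction for $n\ge4$.) Lemma~\ref{lem:structure} is their structure theorem with a shorter proof, which keeps their two explicit allocations. Parts of Lemma~\ref{lem:basic} appear among the constraints of their linear programs. What we add is the systematic use of the forbidden interval of values, and the arguments of Sections~\ref{sec:crossing} and~\ref{sec:parallel}, which replace the solver.

\subsection{Preliminaries}

A \emph{bundle} is a set of items, and its value is the sum of the values of its items. An \emph{allocation} partitions the items into one bundle per agent. The MMS of an agent with valuation $v$ is the maximum of $\min_j v(B_j)$ over all partitions $(B_1,B_2,B_3)$ of the items. In particular, if three bundles that partition the items have equal value, then this value is her MMS.

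The following normalization is standard. Its second part is due to Bouveret and Lema\^{\i}tre~\cite{BL16}.

\begin{proposition}\label{pro:normal}
If Theorem~\ref{thm:tight} has a counterexample, then it has one in which:
\begin{enumerate}
\item Every agent has a partition into three bundles, each worth exactly $40$ to her.
\item There is a linear order $\prec$ on the items such that if $e\prec f$, then every agent values $f$ at least as much as $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
An agent with MMS zero is satisfied with any bundle, so we may replace her valuation by one with positive MMS. Scale every MMS to~40, and lower item values until the first property holds. The instance remains a counterexample.

Now fix an order, and permute the item values of each agent so that they agree with it. Given an allocation of the new instance, go over its items from highest to lowest, and let the holder of each choose her favorite remaining item in the old instance. The $k$th choice is worth at least the chooser's $k$th highest item value, so nobody loses value. Hence the new instance is also a counterexample.
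\end{proof}

\section{The gap is at least $\frac{1}{40}$}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Each item is named by a number, which we call its \emph{weight}. The small items are $1,4,9$, the medium items are $10,13,16$, and the large items are $20,23,26$. An agent values every item at its weight, except for the two items starred in her line of the table, which she values at one less.
\[
\begin{array}{c|lll}
R & \{1,16,23\} & \{4,10,26\} & \{9,13^*,20^*\}\\
C & \{1,13,26\} & \{4,16,20\} & \{9,10^*,23^*\}\\
U & \{1,9,10,20\} & \{4,13,23\} & \{16^*,26^*\}
\end{array}
\]
Each line is a partition into bundles worth~40 to its agent, so every MMS is~40. As values are integers, it suffices to rule out an allocation that gives everyone at least~40.

The total weight is~122, so in such an allocation every bundle weighs between~40 and~42. Since $20+23=20+10+13=43$, every bundle has exactly one large item, and then exactly one medium item. These two have total weight divisible by~3. Hence a bundle containing neither~1 nor~4 weighs~42. There is such a bundle, so the other two weigh~40, and one of them contains~1 and the other contains~4. Each of these two is determined by its large item, so they appear in the first two columns of the table. Being disjoint, they are on the same line. But then both are worth only~39 to the agents of the other two lines, a contradiction.
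\end{proof}

\section{The gap is at most $\frac{1}{40}$}\label{sec:tight}

In this section we prove Theorem~\ref{thm:tight}. Suppose that there is a counterexample, and take one as in Proposition~\ref{pro:normal}, with a fixed partition for each agent. An agent \emph{accepts} a bundle if it is worth at least~39 to her, and \emph{rejects} it otherwise. Thus the three agents cannot be given disjoint bundles that they accept.

\subsection{A forbidden interval of values}

\begin{lemma}\label{lem:split}
Consider any agent.
\begin{enumerate}
\item One bundle of her partition is worth more than $42$ to both other agents. We call it \emph{popular}. Both other agents reject her two remaining bundles, which we call \emph{private}.
\item Let $X$ be a private bundle of hers, and split the items outside $X$ into two bundles in any way. Then one of these is worth more than $42$ to both other agents, and the other is rejected by both.
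\end{enumerate}
\end{lemma}

\begin{proof}
All items together are worth~120, so each of the other two agents accepts some bundle of the partition. They cannot accept two different bundles, as the owner would take the third. Hence they accept the same bundle and reject the others, and this bundle is worth more than $120-2\cdot39=42$ to both. The same argument applies to the partition in the second part, because both of them reject $X$ and the owner accepts it.
\end{proof}

We write ``via $X$'' for an application of the second part with the private bundle $X$. For the two agents who do not own $X$, and any bundle $S$ disjoint from $X$, it provides three facts:
\begin{itemize}
\item Neither agent values $S$ between $39$ and $42$, inclusive.
\item They agree on whether to accept $S$.
\item They accept $S$ if and only if they reject the complement of $X\cup S$.
\end{itemize}

\subsection{The two structures}

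From now on the items are named $1,\ldots,9$. We write $[147]$ for the bundle $\{1,4,7\}$, and so on.

\begin{lemma}\label{lem:structure}
The agents and items can be named so that item $6$ precedes items $3$, $7$ and $8$ in the order $\prec$, and the partitions are as follows.
\[
\begin{array}{c|c|c}
\text{agent} & \text{private bundles} & \text{popular bundle}\\ \hline
R & [123],\ [456] & [789]\\
C & [147],\ [258] & [369]\\
U & [159],\ [3678]\quad\text{or}\quad [357],\ [1689] & [24]
\end{array}
\]
\end{lemma}

\begin{proof}
A private bundle meets every bundle in the partition of any other agent, since~40 lies in the forbidden interval. So private bundles have at least three items, and popular bundles have at least two. Each partition therefore consists either of three triples, or of a popular pair, a triple and a quadruple.

A popular pair meets both private bundles of any other agent, so it misses her popular bundle. If two agents had pairs, the three popular bundles would be disjoint and we could allocate them. Hence at least two agents have only triples.

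Between two partitions into triples, any two bundles share exactly one item. This is immediate when one of them is private, and then follows by counting for the two popular ones. Suppose that all three agents have only triples. The three bundles containing the least item then cover seven items. Replacing the least item in two of them by the two uncovered items gives disjoint accepted bundles, a contradiction.

So we may arrange the items in a matrix whose rows $[123],[456],[789]$ form the partition of $R$ and whose columns form the partition of $C$, with the last row and last column popular. The third agent $U$ has a pair, which meets the first two rows and the first two columns. Exchanging the first two rows if necessary, it is $[24]$.

This description is preserved by transposing the matrix and exchanging $R$ with $C$. It is also preserved by exchanging the first two rows and the first two columns simultaneously. These symmetries act transitively on $\{3,6,7,8\}$, so we may assume that~6 is the least of these items. Finally, the triple of $U$ meets every row and column, so it is $[159]$, $[357]$ or $[168]$. In the last case $[3579]$ would be private, although $C$ values it at least as much as $[369]$.
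\end{proof}

Denote the valuations of $R,C,U$ by $r,c,u$. We write $r_j$ for the value of item $j$ to $R$ and $r[147]=r_1+r_4+r_7$, and similarly for $c$ and $u$. The table will be used constantly: an agent values her own bundles at~40, the private bundles of others below~39, and the popular bundles of others above~42.

\begin{lemma}\label{lem:basic}
In both structures,
\[
r_6>3,\qquad u_6>3,\qquad r_7>r_6+1,\qquad r_8>r_6+1,\qquad c_7>c_6+3,\qquad u_7>u_6+3.
\]
\end{lemma}

\begin{proof}
Since $c[39]\le40$, agents $C$ and $U$ reject $[39]$ via $[456]$, and then so does $R$ via $[147]$. Both $r[679]$ and $r[689]$ are at most $r[789]=40$. So $R$ and $U$ reject these bundles, via $[258]$ and $[147]$ respectively, and then so does $C$ via $[123]$. Now compare $[39]$ with $[369]$, and compare $[679]$ and $[689]$ with $[789]$.
\end{proof}

We refute the two structures in turn, using the names given to them in~\cite{FST21}.

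\subsection{Crossing diagonals}\label{sec:crossing}

Suppose that the private bundles of $U$ are $[159]$ and $[3678]$.

If $1\prec6$, then $u[159]>u[456]$ gives $4\prec9$, and $c[147]>c[456]$ gives $5\prec7$. Since also $6\prec8$, we get $40=r[456]\le r[467]\le r[789]=40$, which is impossible via $[258]$. Hence $6\prec1$. It follows that $r[145]\ge r[456]=40$ and $u[1378]\ge u[3678]=40$. Via $[3678]$ and $[456]$ respectively, both $r[145]$ and $u[1378]$ exceed~42, so
\begin{equation}\label{eq:one-six}
r_1>r_6+2,\qquad u_1>u_6+2>5.
\end{equation}
Every valuation $v$ satisfies $2v_9=v[369]+v[789]-v[3678]$. This gives $r_9,c_9>21$ and $u_9>22$. Looking at $[159]$, we obtain
\begin{equation}\label{eq:eighteen}
r_1+r_5<18,\qquad c_1+c_5<18.
\end{equation}
From $r[456]-r[147]>1$ and $r_7>r_6+1$ we get $r_5>r_1+2$, and so $r_1<8$. By~\eqref{eq:one-six},
\[
r[34]=r[369]+r[456]-r[159]+r_1-2r_6>43+r_1-2r_6>47-r_1>39.
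\]
Thus $R$ accepts $[34]$. Via $[258]$, we have $u[34]>42$ and $U$ rejects $[1679]$. Via $[159]$, agent $C$ rejects $[2678]$. Comparing the rejected bundles with $[159]$ and $[258]$, respectively, gives
\begin{equation}\label{eq:five}
u_5>u_6+u_7+1,\qquad c_5>c_6+c_7+1.
\end{equation}

By~\eqref{eq:five} and Lemma~\ref{lem:basic}, $c_5>2c_6+4$. Also, $c[147]-c[456]>1$ gives $c_1>c_5+c_6-c_7+1>2c_6+2$. So $c_6<3$, by~\eqref{eq:eighteen}.

Likewise, $u[5679]>10+3+6+22>39$, so $C$ rejects $[48]$ via $[123]$. As $c_6<3$, we have $c[468]<42$. Hence $C$ accepts $[237]$ via $[159]$, and $U$ rejects $[189]$ via $[456]$. Comparing $[189]$ with $[789]$ gives $u_7>u_1+3>8$, and then $u_5>12$ by~\eqref{eq:five}. Now $u[24]-u[456]>1$ gives $u_2>16$, and $u[34]-u[24]>2$ gives $u_3>18$. Therefore
\[
u[123]>5+16+18=39,
\]
although $[123]$ is a private bundle of $R$. This is a contradiction.

\subsection{Parallel diagonals}\label{sec:parallel}

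Suppose that the private bundles of $U$ are $[357]$ and $[1689]$. Each of the differences
\[
r[789]-r[1689],\qquad r[456]-r[147],\qquad r[123]-r[258],\qquad r[789]-r[357]
\]
exceeds~1. These four inequalities, and their transposes for $C$, form two chains:
\begin{gather}
r_1+4\;<\;r_7-r_6+3\;<\;r_5-r_1+2\;<\;r_3-r_8+1\;<\;r_9-r_5,\label{eq:chainR}\\
c_1+4\;<\;c_3-c_8+3\;<\;c_5-c_1+2\;<\;c_7-c_6+1\;<\;c_9-c_5.\label{eq:chainC}
\end{gather}
In particular, $r_7>r_6+r_1+1$, $r_5>2r_1+2$ and $r_9>3r_1+6$. Substituting into $r[789]=40$, and doing the same for $C$, we get
\begin{equation}\label{eq:budget}
4r_1+r_6+r_8<33,\qquad 4c_1+c_6+c_8<33.
\end{equation}
Also, $r[123]-r[357]>1$ gives $r_2-r_7>r_5-r_1+1>r_1+3$. Comparing with $[456]$, $[258]$ and $[789]$, respectively, we now obtain
\begin{equation}\label{eq:pairs}
r[49]>44+r_1-r_6,\qquad c[29]>44+c_1-c_8,\qquad r[29]>43+r_1-r_8.
\end{equation}

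\begin{lemma}\label{lem:exchange}
If $U$ rejects $[139]$, $[179]$, $[1679]$ or $[5679]$, then she rejects $[49]$, $[29]$, $[269]$ or $[279]$, respectively.
\end{lemma}

\begin{proof}
The items outside $[24]$ are worth~80 to her, so she accepts $[5678]$, $[3568]$, $[358]$ or $[138]$, respectively. The conclusion follows via $[123]$, $[147]$, $[147]$ or $[456]$, respectively.
\end{proof}

Recall that $6\prec8$. There are three cases, according to the position of item~1.

\paragraph{Case 1: $8\prec1$.}
Here $r[179]\ge r[789]=40$, so $r[179]>42$ via $[258]$. Thus $r_1>r_8+2$. As $r_8>r_6+1>4$, we have $r_1>6$, and~\eqref{eq:budget} gives $r_1<7$ and $r_6<4$. Hence $0<r_6+r_8-r_1<2$. So $r[2368]=40+r_6+r_8-r_1$ lies between~40 and~42, which is impossible via $[147]$.

\paragraph{Case 2: $6\prec1\prec8$.}
Here $r[179]\le40$, so $U$ rejects $[179]$ via $[258]$. By Lemma~\ref{lem:exchange} she rejects $[29]$, and so does $C$ via $[456]$. Thus $c_8>c_1+5$, by~\eqref{eq:pairs}. Also $c[139]\ge c[369]=40$, so $c_1>c_6+2$ via $[456]$. Now~\eqref{eq:budget} gives $c_6<3$.

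As for $R$, we have $r[236]\le r[123]=40$, so $r_1>r_6+1>4$ via $[147]$. Since $r_8\ge r_1$ and $r_6>3$, \eqref{eq:budget} gives $r_1<6$, and so $r_1-r_6<3$.

Consider the sequence
\[
[29],\quad[269],\quad[129],\quad[1269].
\]
Via $[357]$, agents $R$ and $C$ value each of these bundles either both below~39 or both above~42. They reject the first. In each step the value grows by less than~3 for one of them (for $C$, $R$ and $C$, in this order), so they also reject the last. By~\eqref{eq:pairs}, $r_8>2r_1+r_6+4>15$. Then $4r_1+r_6+r_8>34$, contradicting~\eqref{eq:budget}.

\paragraph{Case 3: $1\prec6$.}
Here $c[139]\le40$, so $U$ rejects $[139]$ via $[456]$. By Lemma~\ref{lem:exchange} she rejects $[49]$, and so does $R$ via $[258]$. From~\eqref{eq:pairs}, and from~\eqref{eq:budget} with $r_8>r_6+1$, we get
\begin{equation}\label{eq:six}
r_1+5<r_6<16-2r_1.
\end{equation}
In particular, $r_1<4$. We proceed in three steps.

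\medskip\noindent\emph{Step 1: $R$ accepts $[34]$.}
Suppose not. She also rejects $[258]$ and $[679]$ (as $r_8>r_6+1$). These three bundles cover all items except~1, so $r_1>3$. Hence $8<r_6<10$ and $r_8>9$. By~\eqref{eq:pairs}, $r[149]>40$, so she rejects $[367]$ via $[258]$. The identity
\[
r[34]+r[367]+r[258]+r[129]=120+r_2+r_3=160-r_1
\]
now gives $r[129]>43-r_1>39$. So she rejects $[468]$ via $[357]$, and comparing with $[456]$ gives $r_5>r_8+1>10$. By~\eqref{eq:chainR}, $r_7>r_6+r_1+1$ and $r_3>r_8+r_5-r_1+1$. Therefore $r[357]>2r_5+r_6+r_8+2>39$, a contradiction.

\medskip\noindent\emph{Step 2: $U$ rejects $[359]$ and $[279]$, and $u_1<2$.}
By Step~1, $U$ rejects $[1679]$ via $[258]$. By Lemma~\ref{lem:exchange} she rejects $[269]$, and so does $R$ via $[147]$. By~\eqref{eq:pairs} and~\eqref{eq:six}, $r_8>r_1+r_6+4>2r_1+9$. Now~\eqref{eq:budget} gives $7r_1+14<33$, so $r_1<3$.

Since $R$ rejects $[49]$ and $[269]$, she values $[149]$ and $[1269]$ below~42. Via $[357]$, both $R$ and $C$ accept $[268]$ and $[48]$. Hence $U$ rejects $[359]$ via $[147]$, and rejects $[5679]$ via $[123]$. By Lemma~\ref{lem:exchange} she rejects $[279]$.

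Comparing $[359]$ with $[369]$ gives $u_6>u_5+3$. Comparing $[5679]$ with $[789]$ gives $u_8>u_5+u_6+3$. Thus
\[
78>u[456]+u[258]=40+2u_5+u_6+u_8>49+5u_5,
\]
and $u_5<6$. Finally, $78>u[123]+u[147]=80+2u_1-u_5$ gives $u_1<2$.

\medskip\noindent\emph{Step 3: the contradiction.}
By Step~2, $u[1279]<41$, so $c[38]>42$ via $[456]$. Also $u[678]=80-u[1359]>39$, so $c[678]>42$ via $[123]$. Since $c[47]\le40$, agent $C$ rejects $[47]$ via $[123]$, which means that $c_1>1$. The chain~\eqref{eq:chainC} then gives
\[
c_3>c_8+2,\qquad c_5>4,\qquad c_7>c_6+4,\qquad c_9>9.
\]
From $c[678]-c[357]>3$ we get $c_6>c_5+(c_3-c_8)+3>9$, and hence $c_7>13$. From $c[38]-c[357]>3$ we get $c_8>c_5+c_7+3>20$. Therefore
\[
c[1689]>1+9+20+9=39,
\]
although $[1689]$ is a private bundle of $U$.

\medskip
Both structures are impossible, and Theorem~\ref{thm:tight} is proved.\hfill$\square$

\section{Discussion}

The last step explains the numbers in the negative example. The lower bounds $1,4,9,9,13,20$ derived there are exactly the values that agent $C$ assigns to six of the items in Section~\ref{sec:example}.

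For crossing diagonals we proved only what Theorem~\ref{thm:tight} requires. The computation in~\cite{FST21} reports the stronger bound $\frac{1}{47}$ on the gap for that structure.

Lemma~\ref{lem:split} holds for any number of items, and the restriction to nine enters only through Lemma~\ref{lem:structure}. For three agents and arbitrarily many items, the largest gap lies between $\frac{1}{40}$ and $\frac{1}{12}$~\cite{FN22}. One may hope that the forbidden interval will help to narrow this range.

\end{document}
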